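\documentclass[preprint,onecolumn,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,bm,slashed}
\allowdisplaybreaks
\newcommand{\cc}{Q\bar Q}
\newcommand{\as}{\alpha_s}
\newcommand{\st}[4]{{}^{#1}\!#2_{#3}^{[#4]}}
\newcommand{\hint}{\int_{\rm h}}
\newcommand{\G}{{\cal G}}
\newcommand{\zb}{\bar z}
\newcommand{\ns}{\slashed n}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{Heavy quarkonium fragmentation functions from a heavy quark pair:\\
all partial waves and all orders in the velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first power correction to quarkonium production at large transverse momentum is governed by the fragmentation functions (FFs) of a heavy quark pair. Their short-distance coefficients in nonrelativistic QCD (NRQCD) are known at order $\as$ for $S$ and $P$ waves, at lowest order in the relative velocity $v$ and for equal masses. We calculate these coefficients at order $\as$ to all orders in $v$ and for arbitrary masses $m_1$ and $m_2$. One generating function covers every initial spin and color state, every partial wave and polarization of the final pair, and the interference between different waves. We show that its infrared and Coulomb divergences are reproduced by NRQCD matrix elements at every order in $v$, and that its velocity expansion converges for relative momenta below $\min(m_1,m_2)$. As examples we give coefficients for $B_c$ mesons, the order-$v^2$ correction for a polarized color-singlet $J/\psi$, and spin-singlet states of higher orbital angular momentum.
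\end{abstract}

\maketitle

\section{Introduction}

At large transverse momentum $p_T$, the cross section for a heavy quarkonium can be expanded in powers of $1/p_T^2$. The leading term comes from the fragmentation of one parton, and the next term from the fragmentation of a heavy quark pair \cite{KQS,KMQS,FLMR}. The second term is needed to describe the $\st3S11$ and $\st1S08$ channels even at very large $p_T$ \cite{MQSZ}, and its evolution has been studied in Ref.~\cite{LQSW}. The pair fragmentation functions (FFs) depend on three momentum fractions and are hard to fit. Their values at an input scale $\mu_0$ near the quarkonium mass are therefore calculated with NRQCD factorization \cite{BBL}.

Ma, Qiu and Zhang obtained the short-distance coefficients of these FFs at next-to-leading order (NLO), first for $S$ waves \cite{Swave} and $P$ waves \cite{Pwave}, and then for polarized states \cite{Pol}. Their results hold for equal masses and at lowest order in $v$ in each channel. Higher waves and off-diagonal channels were left open in Ref.~\cite{Pol}. To our knowledge these remain the most complete results for pair FFs, although relativistic corrections to single-parton FFs have since been extended to $P$ waves \cite{HKZ,CJXL}.

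Parts of the problem have been studied separately. The singlet-to-singlet channel reduces to a light-cone distribution amplitude. This is known at one loop for $S$- and $P$-wave quarkonia and $B_c$ mesons at lowest order in $v$ \cite{BF,WY,XY}, and at tree level at relative order $v^2$ \cite{WXYZ}. The one-loop matching of local color-singlet currents is known to all orders in $v$ \cite{BCLY,LSK}. Infrared poles of production matrix elements at finite $v$ were analyzed in Ref.~\cite{NQS2}.

In this paper we remove the restrictions on the wave, on the order in $v$ and on the masses. Our main result, Eqs.~(\ref{eq:main})--(\ref{eq:W}), is the NLO generating function for the coefficients of all two-body NRQCD operators. We show that the infrared (IR) and Coulomb divergences cancel in the matching at every order in $v$, and we determine where the expansion converges. The idea of matching an exact function of the relative momentum, and of studying the convergence of its expansion, is taken from Ref.~\cite{BCLY}. Our treatment of the Coulomb region builds on Ref.~\cite{BS} and on Appendix A of Ref.~\cite{Pwave}.

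Section~\ref{sec:def} defines the generating function. Section~\ref{sec:sym} describes its color and spin structure. The leading-order (LO) and NLO calculations are in Secs.~\ref{sec:LO} and \ref{sec:NLO}, and convergence is proved in Sec.~\ref{sec:conv}. We summarize in Sec.~\ref{sec:sum}. Appendix~\ref{app:coul} treats the Coulomb region. Appendix~\ref{app:res} gives explicit new coefficients and compares our result with earlier calculations.

\section{Fragmentation functions for a pair with arbitrary relative momentum}\label{sec:def}

Let $n$ be a lightlike vector, $a^+=n\cdot a$ and $D=4-2\epsilon$. We work in the rest frame of the observed momentum $p$, with $a^+\propto a^0+a^3$. The fragmenting pair is created by
\begin{equation}
O(u)=\frac14\int\frac{d\lambda}{2\pi}\,e^{-iu p_c^+\lambda}\,
(\bar\psi_1{\cal W})(\lambda n)\,\ns\,G\,C_b\,({\cal W}^\dagger\psi_2)(0),
\end{equation}
where ${\cal W}$ is the gauge link along $n$ to infinity and $p_c$ is the total momentum. The color matrices are $C_1=1/\sqrt{N_c}$ and $C_8=\sqrt2\,t^a$, with multiplicities $N_1=1$ and $N_8=N_c^2-1$. With $g_l=-\gamma^l$ for $l=1,2$ and $g_3=g_1g_2$, the vector ($v$), axial-vector ($a$) and tensor ($t$) pairs correspond to
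\begin{equation}
G=1,\qquad G=g_3,\qquad G=g_l .
\end{equation}
In the tensor case an average over $l$ is understood. The FF is \cite{KMQS,Pwave}
\begin{equation}\label{eq:FF}
{\cal D}(z,\zeta_1,\zeta_2)=\frac{z^{D-2}}{N_b}\sum_X\delta\Big(z-\frac{p^+}{p_c^+}\Big)
\langle H(p)X|O(u)|0\rangle\,\langle H(p)X|O(u')|0\rangle^* ,
\end{equation}
with $p_c=p+p_X$, $u=(1+\zeta_1)/2$ and $u'=(1+\zeta_2)/2$.

NRQCD factorization writes ${\cal D}=\sum_N\hat d_N\langle{\cal O}^H_N\rangle$. We consider all two-body operators ${\cal O}_N^H$. On each side of the cut they contain a color matrix, the spin matrix $1$ or $\sigma^i$, and any number of symmetrized relative covariant derivatives. Octet operators carry the gauge link of Ref.~\cite{NQS1}. We normalize the long-distance matrix elements (LDMEs) as in Ref.~\cite{Pwave}. Operators with field strengths or total derivatives have no tree-level matrix element for a free pair at rest, and we do not determine their coefficients.

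For the matching we replace $H$ by a free pair of color $b'$ and momenta $p_1=(E_1,\bm q)$, $p_2=(E_2,-\bm q)$. We use
\begin{gather}
q=|\bm q|,\quad M=E_1+E_2,\quad y=y_1=1-y_2=\frac{E_1+q_z}{M},\quad
\sinh\vartheta_i=\frac{q}{m_i},\quad\theta=\vartheta_1+\vartheta_2,\nonumber\\
\bm a_1=\frac{\bm q_\perp}{y_1},\qquad \bm a_2=-\frac{\bm q_\perp}{y_2},\qquad \nu_i=\frac{m_i}{y_i}.
\end{gather}
The conjugate amplitude has an independent spin state and a relative momentum $\bm q'$ with $|\bm q'|=q$. Its variables carry a prime. We average over the final color and multiply by the usual normalization factor $M/(2E_1E_2)$.

The generating function $\G(\bm q,\bm q')$ is this partonic FF with the loop corrections to the LDMEs subtracted. Each monomial in $\bm q$, $\bm q'$ and the spin states is the tree-level matrix element of one operator, and its coefficient in $\G$ is $\hat d_N$. The restriction $|\bm q'|=q$ loses nothing, because operators that differ by exchanging a factor $\bm q^2$ for $\bm q'^2$ are related by the equations of motion \cite{BP}. For an unpolarized $H$, one averages $\G$ over common rotations of the relative momenta and spins.

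We use the $\overline{\rm MS}$ scheme, pole masses, and the prescription of 't~Hooft and Veltman \cite{HV}. External momenta, spin states and $G$ are four dimensional, while loop momenta and unobserved gluons are $D$ dimensional. A factor $(4\pi)^\epsilon\Gamma(1+\epsilon)$ is absorbed into $\mu^{2\epsilon}$.

\section{Symmetries}\label{sec:sym}

\subsection{Color}

Gluon exchange between the quark and the antiquark has the color factor
\begin{equation}
\kappa_b=C_F-\tfrac12N_c\,\delta_{b8}.
\end{equation}
Emission from the quark ($i=1$) gives $t^aC_b$, and emission from the antiquark ($i=2$) gives $-C_bt^a$. Let $c_{ij}$ be the color factor for emission from line $i$ in the amplitude and line $j$ in its conjugate, summed over the final color and averaged over the initial color. It vanishes for $1\to1$, and otherwise
\begin{equation}
\begin{array}{c|ccc}
b\to b'&1\to8&8\to1&8\to8\\ \hline
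c_{11}=c_{22}&C_F&1/(2N_c)&(N_c^2-2)/(2N_c)\\
c_{12}=c_{21}&-C_F&-1/(2N_c)&1/N_c
\end{array}
\end{equation}
Color conservation takes the form
\begin{equation}\label{eq:csum}
\sum_jc_{ij}=\delta_{bb'}(C_F-\kappa_b).
\end{equation}

\subsection{Spin}

The matrices $g_1,g_2,g_3$ multiply like the unit quaternions. The four choices of $G$ are thus closed under multiplication from either side, and this keeps the calculation short. For any quaternion $X$ define
\begin{equation}
[X]=\sqrt{\frac{M}{2E_1E_2}}\;\frac{\bar u(p_1)\,\ns X\,v(p_2)}{4p^+},\qquad \bar uu=2m_1 .
\end{equation}
In the Dirac representation $\gamma^0\ns\propto(1,\sigma_3)^T(1,\sigma_3)$, and $(1,\sigma_3)g_l=\sigma_3\sigma_l\,(1,\sigma_3)$. We may therefore represent $g_l$ by $\sigma_3\sigma_l$. Inserting the spinors and writing $\hat q=q_\perp^lg_l$, we find
\begin{equation}\label{eq:bil}
[X]=\frac{\Tr\big\{(E_1+m_1+q_z-\hat q)\,X\,(E_2+m_2-q_z+\hat q)\,\sigma_3\Sigma\big\}}
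{8\sqrt{ME_1E_2(E_1+m_1)(E_2+m_2)}} .
\end{equation}
Here $\Sigma=1$ for a spin singlet and $\Sigma=\bm\sigma\cdot\bm\xi$ for a triplet with linear polarization $\bm\xi$. The two outer factors are the Melosh rotations \cite{Melosh}. For equal masses, up to an overall phase for the singlet, $\sqrt{8E}\,[X]$ is
\begin{equation}\label{eq:bileq}
\begin{array}{c|ccc}
X&1&g_3&g_l\\ \hline
\text{singlet}&0&m/E&\varepsilon^{lj}q^j/E\\[1mm]
\text{triplet}&\ \xi_z-\dfrac{q_z\,\bm q\cdot\bm\xi}{E(E+m)}\ &\ -\dfrac{\varepsilon^{lj}q^l\xi^j}{E}\ &
\ -\dfrac{m\xi^l}{E}-\dfrac{q^l\,\bm q\cdot\bm\xi}{E(E+m)}
\end{array}
\end{equation}
where $\varepsilon^{12}=-\varepsilon^{21}=1$.

\subsection{Charge conjugation}\label{sec:C}

For equal masses, emission from the antiquark follows from emission from the quark by $\bm q\to-\bm q$ and $\zeta\to-\zeta$, up to a sign. Apart from color, the sign is positive for $v,t\to$ triplet and $a\to$ singlet, and negative otherwise. This is the modified charge conjugation of Ref.~\cite{Pwave}. We use it only in Appendix~\ref{app:res}.

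\section{LO coefficients}\label{sec:LO}

At LO the amplitude is $\delta(u-y)[G]\,C_b$, so that
\begin{equation}\label{eq:LO}
N_{b'}\G^{\rm LO}=\delta_{bb'}\,{\cal B},\qquad
{\cal B}=\delta(1-z)\,\delta(u-y)\,\delta(u'-y')\,[G][G]'^* .
\end{equation}
For example, take $a^{[1]}\to\st1P11$ with equal masses. Then $\delta(u-y)=2\delta(\zeta_1-q_z/E)$. The term linear in both $\bm q$ and $\bm q'$, averaged over rotations, gives $\hat d=\delta(1-z)\delta'(\zeta_1)\delta'(\zeta_2)/(6m^3)$, as in Ref.~\cite{Pwave}.

\section{NLO coefficients}\label{sec:NLO}

\subsection{Virtual corrections}

We use the Feynman gauge. We write the correction to the amplitude as $(\as/4\pi)V(u)\,C_b$ and integrate it against a test function, $V[f]=\int du\,f(u)V(u)$. The self-energies give
\begin{equation}\label{eq:VZ}
V_Z=-\frac{C_F}2\,f(y)[G]\sum_i\Big(\frac1{\epsilon_{\rm UV}}+\frac2{\epsilon_{\rm IR}}+3\ln\frac{\mu^2}{m_i^2}+4\Big).
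\end{equation}

A gluon of momentum $k$ that joins line $i$ to a gauge link has the numerator $2(p_i-k)^+/k^+$. We integrate over $k^-$ and $\bm k_\perp$ at fixed $k^+=tp_i^+$. Attachment to the line's own link leaves $u=y$. Attachment to the other link shifts $u$ to $u_1=y-ty_1$ or $u_2=y+ty_2$. Thus
\begin{equation}\label{eq:VW}
V_W=\frac2\epsilon\,[G]\sum_i\int_0^1dt\,\frac{1-t}t\Big(\frac{\mu^2}{t^2m_i^2}\Big)^{\epsilon}
\big\{\kappa_bf(u_i)-C_Ff(y)\big\}.
\end{equation}
Exchange between two links vanishes because $n^2=0$.

The diagram with a gluon between the quark and the antiquark is
\begin{equation}
-ig_s^2\kappa_b\int\frac{d^Dk}{(2\pi)^D}\,
\frac{\bar u\gamma^\mu(\slashed p_1+\slashed k+m_1)\,\ns G\,(\slashed k-\slashed p_2+m_2)\gamma_\mu v}
{k^2\,(k^2+2p_1\cdot k)\,(k^2-2p_2\cdot k)}\;f\Big(y+\frac{k^+}{p^+}\Big).
\end{equation}
We give the quark and antiquark denominators the Feynman parameters $s\bar w$ and $sw$, where $\bar w=1-w$. We then shift $k=\ell-sP$, with
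\begin{equation}\label{eq:P}
P=p_1-wp,\qquad P^2=\omega^2-q^2,\qquad \omega=E_1-Mw .
\end{equation}
The dependence of $f$ on $\ell^+$ drops out. Indeed, $\ell^+$ can only be contracted with a factor $\slashed\ell$, which turns it into $\ns$ next to $\ns G$. The argument of $f$ is therefore $u_s=y+s(w-y)$.

Define $h$ by $\gamma^\alpha\ns G\gamma_\alpha=h\,\ns G$. For $v,a,t$ we have $h=-2+2\epsilon,\ 2+2\epsilon,\ -2\epsilon$. Writing $h^2/4=h_0+\epsilon h_1+O(\epsilon^2)$,
\begin{equation}
(h_0,h_1)=(1,-2),\quad(1,2),\quad(0,0).
\end{equation}
By the Dirac equation the numerator becomes $(h^2\ell^2/D-4p_1\cdot p_2)[G]+2sN_1+s^2N_2$. Here $N_1$ is the bilinear of $\slashed p_2\slashed P\ns G-\ns G\slashed P\slashed p_1$, and $N_2$ is that of $h\slashed P\ns G\slashed P$.

To reduce these, note that a vector $a$ next to $\ns G$ can be replaced by $(a^+/p_i^+)p_i$ plus a transverse vector, since the remainder is proportional to $n$. Using the Dirac equation again,
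\begin{align}
N_1&=(2p_1\cdot p_2-\bar w\,m_1\nu_1-w\,m_2\nu_2)[G]-\bar w\,\nu_1[\hat qG]+w\,\nu_2[G\hat q],\label{eq:N1}\\
N_2&=-\frac{h}{y_1y_2}\Big[\big((y-w)m_1-w\hat q\big)\,G\,\big((y-w)m_2-\bar w\hat q\big)\Big].\label{eq:N2}
\end{align}
The $\ell$ integral gives
\begin{equation}\label{eq:Ve}
V_e=\kappa_b\int_0^1\!dw\int_0^1\!ds\,f(u_s)\Big(\frac{\mu^2}{s^2P^2}\Big)^{\epsilon}
\bigg\{\frac{sh^2}{2\epsilon}[G]+\frac1{P^2}\Big(\frac{4p_1\cdot p_2}{s}[G]-2N_1-sN_2\Big)\bigg\},
\end{equation}
with $P^2\to P^2-i0$.

The zeros of $P^2$ produce the Coulomb singularity. Appendix~\ref{app:coul} separates the $w$ integral exactly into a potential part and a hard part, and shows that the LDMEs reproduce the potential part. The hard part, denoted by $\hint dw$, is obtained by expanding $(\omega^2-q^2)^{-\epsilon}$ and $(\omega^2-q^2)^{-1-\epsilon}$ in $q^2$ and integrating term by term. Logarithms under $\hint$ are defined by expanding in $\epsilon$.

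The $s$ integral in Eq.~(\ref{eq:Ve}) has a pole from $s\to0$. Its coefficient follows from
\begin{gather}
-p_1\cdot p_2\hint\frac{dw}{P^2}\Big(\frac{\mu^2}{P^2}\Big)^\epsilon
=\theta\coth\theta+\epsilon\coth\theta\sum_i\Big\{\vartheta_i\ln\frac{\mu^2}{m_i^2}-2\,\Xi(\vartheta_i)\Big\}+O(\epsilon^2),\label{eq:cusp}\\
\Xi(\vartheta)=\int_0^\vartheta d\phi\,\phi\coth\phi
=\tfrac14\big\{{\rm Li}_2(1-e^{-2\vartheta})-{\rm Li}_2(1-e^{2\vartheta})\big\}.
\end{gather}
To derive Eq.~(\ref{eq:cusp}), substitute $\omega=q\coth\phi$ in Eq.~(\ref{eq:F}) below and use $p_1\cdot p_2=Mq\coth\theta$.

An octet pair of equal flavors can also annihilate into a gluon that creates the final pair. The closed loop sets $u=w$ and has the same denominator $P^2$. We decompose the conserved current $J^\nu=\bar u\gamma^\nu v$ along $p$, $n$ and the transverse plane. The component along $p$ drops out by the Ward identity. The trace then reduces to $8w\bar wM^2J^+$ for $v$, to zero for $a$, and to $4mp^+\bar ug_lv$ for $t$. The ultraviolet (UV) poles are removed by mixing with the gluon operators $D_\nu F^{\nu+}$ and $mF^{+l}$, leaving
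\begin{equation}\label{eq:ann}
V_{\rm ann}=-\hint dw\,f(w)\ln\frac{\mu_0^2}{P^2}\times
\begin{cases}
4w\bar w\,[1]&(v),\\
0&(a),\\
\dfrac{m}{2M^2\sqrt E}\,\bar u g_lv&(t).
\end{cases}
\end{equation}
This term produces only $\st3S18$ and $\st3D18$ pairs. In all other channels $V_{\rm ann}=0$.

\subsection{Real corrections}

Let the gluon have $k^+=rp^+$, with $r=(1-z)/z$, and $\bm k_\perp=r\bm K$. We choose its polarization $e$ with $e^+=0$ and transverse part along the direction $l$. The gauge links then do not contribute. Emission from line $i$ fixes $u=U_i$, where
\begin{equation}
U_1=1-zy_2,\qquad U_2=zy_1 .
\end{equation}
With $\rho_i=r/y_i$, the kinematics is
\begin{equation}
2p_i\cdot k=ry_i\{(\bm K-\bm a_i)^2+\nu_i^2\},\qquad p_i\cdot e=y_i(\bm K-\bm a_i)^l .
\end{equation}
The two numerators are $\bar u(2p_1\cdot e+\slashed e\slashed k)\ns Gv$ and $\bar u\ns G(2p_2\cdot e+\slashed k\slashed e)v$. In them we may put $\slashed k=\rho_i\slashed p_i+r(\bm K-\bm a_i)^jg_j$. Using the Dirac equation and $g_lg_j=-\delta^{lj}+\varepsilon^{lj}g_3$, the amplitude becomes
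\begin{gather}
-\frac{2g_sz}{r}\big\{t^aC_b\,\delta(u-U_1)\,\Phi_1^l-C_bt^a\,\delta(u-U_2)\,\Phi_2^l\big\},\\
\Phi_i^l=\frac{(A_i\delta^{lj}+S_i\varepsilon^{lj})(\bm K-\bm a_i)^j+\nu_iF_i^l}{(\bm K-\bm a_i)^2+\nu_i^2},\label{eq:Phi}
\end{gather}
where
\begin{equation}\label{eq:ASF}
\begin{aligned}
A_1&=(1+\tfrac12\rho_1)[G],&\quad S_1&=\tfrac12\rho_1[g_3G],&\quad F_1^l&=\tfrac12\rho_1[g_lG],\\
A_2&=(1+\tfrac12\rho_2)[G],& S_2&=-\tfrac12\rho_2[Gg_3],& F_2^l&=\tfrac12\rho_2[Gg_l].
\end{aligned}
\end{equation}
Bilinears with a $\gamma$ matrix in the extra dimensions vanish for our external states. Hence only the $A_i$ term has components outside the physical transverse plane.

The phase space in Eq.~(\ref{eq:FF}) turns this amplitude into
\begin{equation}\label{eq:real}
N_{b'}{\cal D}^{R}=\frac\as\pi\,\frac{z^3}{(1-z)^{1+2\epsilon}}\sum_{i,j}c_{ij}\,\delta(u-U_i)\,\delta(u'-U_j')\,W_{ij}(\epsilon),
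\end{equation}
where $W_{ij}(\epsilon)$ is the integral of $\Phi_i^l\Phi_j'^{l*}$ over $\bm K$, with measure $d^2K/\pi$ at $\epsilon=0$. One Feynman parameter $x=1-\bar x$ gives
\begin{equation}\label{eq:Weps}
W_{ij}(\epsilon)=\int_0^1dx\Big(\frac{\mu^2}{B_{ij}}\Big)^\epsilon
\bigg\{\frac{(1-\epsilon)A_iA_j'^*+S_iS_j'^*}{\epsilon}+\frac{X^lX'^{l*}}{B_{ij}}\bigg\}.
\end{equation}
Here $\bm d=\bm a_i-\bm a_j'$ and
\begin{gather}
B_{ij}=x\nu_i^2+\bar x\nu_j'^2+x\bar x\,\bm d^2,\label{eq:B}\\
X^l=\nu_iF_i^l-\bar x\,(A_id^l+S_i\varepsilon^{lk}d^k),\qquad
X'^l=\nu_j'F_j'^l+x\,(A_j'd^l+S_j'\varepsilon^{lk}d^k).\label{eq:X}
\end{gather}

At $z=1$ only the $A_i$ survive. Define the angle $\chi_{ij}$ by
\begin{equation}
\cosh\chi_{ij}=\frac{p_i\cdot p_j'}{m_im_j}=\frac{\nu_i^2+\nu_j'^2+\bm d^2}{2\nu_i\nu_j'} .
\end{equation}
Expressing $(\bm K-\bm a_i)\cdot(\bm K-\bm a_j')$ through the two denominators, we obtain
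\begin{equation}\label{eq:Wsoft}
\frac{W_{ij}(\epsilon)|_{z=1}}{[G][G]'^*}=
\frac1{2\epsilon}\bigg\{\Big(\frac{\mu^2}{\nu_i^2}\Big)^\epsilon+\Big(\frac{\mu^2}{\nu_j'^2}\Big)^\epsilon\bigg\}
-\chi_{ij}\coth\chi_{ij}-\epsilon\,\Omega_{ij}(\mu)+O(\epsilon^2),
\end{equation}
with
\begin{equation}\label{eq:Om}
\Omega_{ij}(\mu)=\nu_i\nu_j'\cosh\chi_{ij}\int_0^1\frac{dx}{B_{ij}}\ln\frac{\mu^2}{B_{ij}} .
\end{equation}

\subsection{Rapidity and ultraviolet divergences}

In Eq.~(\ref{eq:real}) we expand
\begin{equation}
(1-z)^{-1-2\epsilon}=-\frac{\delta(1-z)}{2\epsilon}+\frac1{(1-z)_+}-2\epsilon\Big(\frac{\ln(1-z)}{1-z}\Big)_++O(\epsilon^2).
\end{equation}
The term in braces in Eq.~(\ref{eq:Wsoft}) then gives a double pole. By Eq.~(\ref{eq:csum}) it is present only for $8\to8$, and it is a sum over the four external lines. Another double pole comes from the part $(\kappa_b-C_F)f(y)$ of Eq.~(\ref{eq:VW}). For each line, in units of $(\as/4\pi)N_c\,{\cal B}$, the two contributions add up to
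\begin{equation}\label{eq:rap}
\frac1\epsilon\Big(\frac{\mu^2}{m_i^2}\Big)^\epsilon\bigg\{\frac{1-y_i^{2\epsilon}}{2\epsilon}+\frac1{1-2\epsilon}\bigg\}
=(1-\ln y_i)\Big(\frac1\epsilon+\ln\frac{\mu^2}{m_i^2}\Big)+2-\ln^2y_i+O(\epsilon).
\end{equation}
The first term in braces is $y_i^{2\epsilon}\int_{y_i}^1dr\,r^{-1-2\epsilon}$, so the singular region $k^+\to0$ has canceled. The remaining pole comes from large $\bm k_\perp$ and is ultraviolet.

The other UV poles are the $1/\epsilon_{\rm UV}$ in Eq.~(\ref{eq:VZ}), the rest of Eq.~(\ref{eq:VW}), the $h^2$ term of Eq.~(\ref{eq:Ve}), and the pole of Eq.~(\ref{eq:Weps}) multiplying $1/(1-z)_+$. Their residues depend on the final state only through $y$, $y'$ and the LO bilinears. They are therefore removed by mass-independent counterterms of the operator in Eq.~(\ref{eq:FF}). We subtract them at the scale $\mu_0$.

\subsection{Cancellation of the infrared divergence}

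Three IR poles remain. They come from Eq.~(\ref{eq:VZ}), from $s\to0$ in Eq.~(\ref{eq:Ve}), and from the $\chi\coth\chi$ term of Eq.~(\ref{eq:Wsoft}). Using Eq.~(\ref{eq:csum}), their sum in $N_{b'}{\cal D}$ is $(\as/\pi)\,{\cal I}_{bb'}{\cal B}/\epsilon_{\rm IR}$, where
\begin{equation}\label{eq:I}
{\cal I}_{bb'}=\frac12\sum_{i,j}c_{ij}\,(\chi_{ij}\coth\chi_{ij}-1)+\delta_{bb'}\,\kappa_b\,(\theta\coth\theta-1).
\end{equation}

We now calculate the corresponding pole of the LDMEs. NRQCD integrands are expanded in $1/m_i$ before integration. In the virtual diagrams we take the $k^0$ integral by residues, as in Ref.~\cite{BCLY}. The heavy-quark poles give the potential terms of Appendix~\ref{app:coul}. The gluon poles and the real diagrams give scaleless integrals $\int d|\bm k|\,|\bm k|^{N-1-2\epsilon}$ with integer $N\ge0$, and only $N=0$ has a pole.

To have $N=0$, each end of the gluon must supply a factor $1/|\bm k|$. A gluon emitted by a covariant derivative or a field strength in the operator does not. Any further power of $k$ from a vertex or a propagator also raises $N$. The pole therefore comes only from eikonal attachments to the external lines and the gauge link. Summed over all orders in $v$, these are described by the currents
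\begin{equation}
j_i^\mu=\frac{p_i^\mu}{p_i\cdot k}-\frac{n^\mu}{n\cdot k}.
\end{equation}
The real and virtual terms multiply the LO matrix element by the integral, with measure $g_s^2\,d^{D-1}k/[2|\bm k|(2\pi)^{D-1}]$, of
\begin{align}
&-\sum_{i,j}c_{ij}\,j_i\cdot j_j'+\frac{\delta_{bb'}}2\Big\{C_F(j_1^2+j_2^2)-2\kappa_b\,j_1\cdot j_2+(j\to j')\Big\}\nonumber\\
&\qquad=\frac12\sum_{i,j}c_{ij}(j_i-j_j')^2+\frac{\delta_{bb'}\kappa_b}2\Big\{(j_1-j_2)^2+(j_1'-j_2')^2\Big\}.
\end{align}
The equality follows from Eq.~(\ref{eq:csum}), and it shows that $n$ drops out. For two lines at hyperbolic angle $\chi$, the angular average of $\bm k^2(j-j')^2$ is $-2(\chi\coth\chi-1)$. The result is
\begin{equation}\label{eq:LDME}
-\frac{2\as}\pi\,{\cal I}_{bb'}\int_0^\infty\frac{d|\bm k|}{|\bm k|^{1+2\epsilon}}
=\frac\as\pi\,{\cal I}_{bb'}\Big(\frac1{\epsilon_{\rm IR}}-\frac1{\epsilon_{\rm UV}}\Big).
\end{equation}

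The function ${\cal I}_{bb'}$ is a power series in $q^2$ and $\bm q\cdot\bm q'$. It does not depend on spin, $n$, $z$, $u$ or $u'$. The UV pole in Eq.~(\ref{eq:LDME}) is thus a mixing among the two-body NRQCD operators, and we subtract it at the scale $\mu_\Lambda$. The IR pole equals that of the partonic FF and cancels it at every order in $v$. For equal masses the first term of ${\cal I}_{18}$ is the familiar electric dipole mixing, $-4C_F\,\bm q\cdot\bm q'/(3m^2)$ \cite{BBL}.

\subsection{The generating function}

Collecting the finite terms, we obtain through order $\as$
\begin{align}\label{eq:main}
N_{b'}\G={}&\delta_{bb'}\,{\cal B}
+\frac{\as}{4\pi}\,\delta_{bb'}\,\delta(1-z)\Big\{V(u)\,\delta(u'-y')[G]'^*+\delta(u-y)[G]\,V'(u')^*\Big\}\nonumber\\
&+\frac\as\pi\sum_{i,j=1}^2c_{ij}\,\delta(u-U_i)\,\delta(u'-U_j')\,R_{ij}(z).
\end{align}
From here on $V$ denotes the renormalized hard part,
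\begin{align}\label{eq:V}
V[f]={}&V_0\,f(y)[G]+2\kappa_b[G]\sum_i\int_0^1dt\,\frac{1-t}t\ln\frac{\mu_0^2}{t^2m_i^2}\,\{f(u_i)-f(y)\}\nonumber\\
&+\kappa_b\hint dw\int_0^1ds\,\bigg\{2s\Big(h_0\ln\frac{\mu_0^2}{s^2P^2}+h_1\Big)[G]f(u_s)
-\frac{2N_1+sN_2}{P^2}f(u_s)\nonumber\\
&\hspace{3.4cm}+\frac{4p_1\cdot p_2}{P^2}\,[G]\,\frac{f(u_s)-f(y)}s\bigg\}+V_{\rm ann},
\end{align}
where $N_2$ is taken at $\epsilon=0$ and
\begin{align}\label{eq:V0}
V_0=\sum_i\bigg\{&-\frac{C_F}2\Big(\ln\frac{\mu_0^2}{m_i^2}+2\ln\frac{\mu_\Lambda^2}{m_i^2}+4\Big)
+2\kappa_b\coth\theta\,\Big(\vartheta_i\ln\frac{\mu_\Lambda^2}{m_i^2}-2\,\Xi(\vartheta_i)\Big)\nonumber\\
&+N_c\,\delta_{b8}\Big((1-\ln y_i)\ln\frac{\mu_0^2}{m_i^2}+2-\ln^2y_i\Big)\bigg\}.
\end{align}
The real part is
\begin{align}
R_{ij}={}&\frac{z^3W_{ij}}{(1-z)_+}-2z^3\Big(\frac{\ln(1-z)}{1-z}\Big)_+(A_iA_j'^*+S_iS_j'^*)
+\frac12\delta(1-z)[G][G]'^*\,\Omega_{ij}(\mu_\Lambda),\label{eq:R}\\
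W_{ij}={}&\int_0^1dx\,\bigg\{(A_iA_j'^*+S_iS_j'^*)\ln\frac{\mu_0^2}{B_{ij}}-A_iA_j'^*+\frac{X^lX'^{l*}}{B_{ij}}\bigg\}.\label{eq:W}
\end{align}
The ingredients are defined in Eqs.~(\ref{eq:bil}), (\ref{eq:N1}), (\ref{eq:N2}), (\ref{eq:ann}), (\ref{eq:ASF}), (\ref{eq:B}), (\ref{eq:X}) and (\ref{eq:Om}). Any short-distance coefficient now follows by Taylor expansion and elementary integration.

\section{Convergence of the velocity expansion}\label{sec:conv}

Integrate $\G$ against a test function that is polynomial in $u$ and $u'$ and smooth for $0\le z\le1$. Fix the real directions of $\bm q$ and $\bm q'$, and let their common magnitude $q$ be complex. We show that the result is analytic for
\begin{equation}\label{eq:disc}
|q|<\min(m_1,m_2),
\end{equation}
so that its Taylor series converges there. Complex conjugation in Eq.~(\ref{eq:main}) is understood not to act on $q$.

In this disc ${\rm Re}\,E_i^2>0$, and hence $|\arg E_i|<\pi/4$. The numbers $E_i\pm q$ have a positive product $m_i^2$, so their real parts have the same sign. Their sum $2E_i$ shows that this sign is positive. By convexity, ${\rm Re}(E_i\pm q_z)>0$ as well. Therefore $M$, $y_i$ and $\nu_i$ are analytic and nonzero, and the bilinears in Eq.~(\ref{eq:bil}) are analytic.

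For the real part, the $z$ dependence of $z^3W_{ij}$ is polynomial, so only the $x$ integrals need attention. Substitute $x=\tau\nu_j'/(\nu_i+\tau\nu_j')$ with $0<\tau<\infty$. Then
\begin{equation}
dx=\frac{\nu_i\nu_j'\,d\tau}{(\nu_i+\tau\nu_j')^2},\qquad
B_{ij}=\frac{\nu_i^2\nu_j'^2\,(\tau^2+2\tau\cosh\chi_{ij}+1)}{(\nu_i+\tau\nu_j')^2}.
\end{equation}
The ratio $\nu_i/\nu_j'$ is a ratio of two numbers with positive real parts, so $\nu_i+\tau\nu_j'\ne0$. Also $m_im_j\cosh\chi_{ij}=E_iE_j\mp\bm q\cdot\bm q'$, with ${\rm Re}\,E_iE_j>0$ and $|\bm q\cdot\bm q'|<m_im_j$. Thus ${\rm Re}\cosh\chi_{ij}>-1$, and $B_{ij}$ has no zero for $\tau>0$. The integrals converge uniformly on compact subsets of the disc and are analytic.

For the virtual part, the $s$ and $t$ integrals give polynomials in $y$ and $w$. What remains is a finite sum of the functions ${\cal F}_n(E_i)$ of Eq.~(\ref{eq:F}), expanded in $\epsilon$. These are analytic unless $q^2/E_i^2\in[1,\infty)$. But $q^2/E_i^2=1-m_i^2/E_i^2$ has real part smaller than one. This completes the proof.

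The disc cannot be enlarged in general. For equal masses, the LO factor $|[g_3]|^2=m^2/(8E^3)$ of the spin singlet is already singular at $q=\pm im$.

\section{Summary and conclusions}\label{sec:sum}

We have calculated at NLO the coefficients of all two-body NRQCD operators in the heavy quark pair FFs. The result holds for arbitrary masses and to all orders in the velocity. The $S$- and $P$-wave coefficients of Refs.~\cite{Swave,Pwave,Pol} correspond to its lowest Taylor coefficients at equal masses, up to the choice of scheme. The higher terms give the relativistic corrections, all higher waves, and the off-diagonal channels such as $S$--$D$ interference. The IR pole is the single function in Eq.~(\ref{eq:I}), and it cancels against the LDMEs together with the Coulomb terms.

The result has three limitations. It establishes factorization only at order $\as$. It does not include operators with field strengths or total derivatives, which a complete treatment at higher orders in $v$ also requires. Finally, the convergence in Sec.~\ref{sec:conv} concerns the short-distance coefficients. Convergence of the sum over LDMEs depends in addition on how fast the LDMEs grow.

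\appendix

\section{The Coulomb region at all orders in the velocity}\label{app:coul}

It is enough to take polynomial $f$. At each order in $\bm q$ the coefficients are distributions of compact support in $u$, and these are fixed by their moments. The $w$ integrals in Eqs.~(\ref{eq:Ve}) and (\ref{eq:ann}) then reduce to
\begin{equation}
I_n=\int_{-E_2}^{E_1}d\omega\,\frac{\omega^n}{(\omega^2-q^2-i0)^{a+\epsilon}},\qquad a=0,1.
\end{equation}
Hold the $E_i$ fixed, and first take $q^2$ small and negative and ${\rm Re}\,\epsilon$ large. We write $I_n$ as the integral over the whole real line minus two tails. With $c=(n+1)/2-a-\epsilon$, this gives
\begin{gather}
I_n={\cal F}_n(E_1)+(-1)^n{\cal F}_n(E_2)
+\frac{1+(-1)^n}2\,\frac{\Gamma(\frac{n+1}2)\Gamma(-c)}{\Gamma(a+\epsilon)}\,(-q^2-i0)^c,\label{eq:split}\\
{\cal F}_n(E)=-\int_E^\infty\frac{\omega^n\,d\omega}{(\omega^2-q^2)^{a+\epsilon}}
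=\frac{E^{2c}}{2c}\,{}_2F_1\Big(a+\epsilon,-c;1-c;\frac{q^2}{E^2}\Big).\label{eq:F}
\end{gather}
Both sides continue analytically to small $\epsilon$ and to physical $q^2$. The first two terms of Eq.~(\ref{eq:split}) are exactly what one gets by expanding in $q^2$ and integrating term by term. They define $M\hint dw$. For odd $n$, the poles of the two terms at $\epsilon=0$ cancel each other.

The last term is the potential part. It shows that the rest of the amplitude has the form
\begin{equation}\label{eq:pot}
{\cal A}_{\rm pot}=(-q^2-i0)^{-1/2-\epsilon}\,{\cal S}(\bm q),
\end{equation}
where ${\cal S}$ is a power series in $\bm q$. No other diagram has a branch point at $q^2=0$.

Unitarity fixes ${\cal S}$. Reversing the sign of $i0$ changes Eq.~(\ref{eq:pot}) by $2i\cos(\pi\epsilon)\,q^{-1-2\epsilon}{\cal S}$. By the cutting rule \cite{Cut}, this discontinuity is $i\int d\Phi_2\,T{\cal A}^{\rm LO}$. Here $T$ is the on-shell Born amplitude for $\cc$ scattering, and $d\Phi_2$ is the $D$-dimensional two-body phase space, including the spin sum. Hence
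\begin{equation}\label{eq:unit}
{\cal A}_{\rm pot}=\frac{i-\tan\pi\epsilon}2\int d\Phi_2\,T\,{\cal A}^{\rm LO}.
\end{equation}

In NRQCD, each term arising from a heavy-quark pole is a $(D-1)$-dimensional integral of a polynomial divided by $(\bm\ell^2-q^2-i0)^{\alpha}\,[(\bm\ell-\bm q)^2]^{\beta}$, with integers $\alpha$ and $\beta$. It has no logarithmic UV divergence, because the terms of degree $-3$ in $\bm\ell$ are odd. If $\alpha\le0$ it is scaleless. Otherwise, a Feynman parameter $x$ combines the denominators with the mass term $x^2(-q^2-i0)$. The integral is then $(-q^2-i0)^{-1/2-\epsilon}$ times a polynomial in $\bm q$ and $1/q^2$.

The same argument therefore gives Eq.~(\ref{eq:unit}) in NRQCD. The two theories have the same on-shell $T$, by the tree-level matching of the Lagrangian. They have the same ${\cal A}^{\rm LO}$, by the LO matching in $D$ dimensions. Their potential parts are thus equal at every order in $v$ and cancel in the matching.

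\section{Results for particular channels}\label{app:res}

We write $\zb=1-z$ and $\hat d=\hat d^{(0)}+(\as/\pi)\hat d^{(1)}$, keeping all powers of the mass in $\hat d$. The color-changing channels $8\to1$ and $1\to8$ have equal coefficients, and $\hat d^{(0)}=0$ for them. The labels ${\rm L}$ and ${\rm T}$ refer to one longitudinal and one transverse spin state. We use
\begin{equation}
\Lambda=\ln\frac{\mu_0^2}{\zb^2(m_1+m_2)^2},\qquad \Lambda_1=\Lambda-1 .
\end{equation}

\subsection{$S$ waves with unequal masses}

At $q=0$ we have $y_i=m_i/M$, $\nu_i=M$ and $\bm d=0$. Each nonzero bilinear has modulus $1/(2\sqrt M)$. Define $\lambda_i=\zb/(2y_i)$, $\varsigma=(-1)^{i+j}$, $Y=(z+\lambda_i)(z+\lambda_j)\Lambda_1$ and $Z=\lambda_i\lambda_j$. The color-changing coefficients for $B_c$ and $B_c^*$ are
\begin{equation}
\hat d^{(1)}=\frac{z}{8N_cM\zb}\sum_{i,j}\varsigma\,T_{ij}\,\delta(u-U_i)\,\delta(u'-U_j),
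\end{equation}
with $T_{ij}$ given by
\begin{equation}
\begin{array}{c|ccc}
&{}^1S_0&{}^3S_{1,\rm L}&{}^3S_{1,\rm T}\\ \hline
v&\varsigma Z\Lambda&Y&Z\\
a&Y&\varsigma Z\Lambda&\varsigma Z\\
t&\varsigma Z&Z&(Y+Z\Lambda)/2
\end{array}
\end{equation}

\subsection{The order-$v^2$ correction for a color-singlet $J/\psi$}

For equal masses let $\eta=q_z/E$. Then $\delta(u-U_1)=2\delta(1-z-\zeta_1+z\eta)$. By Sec.~\ref{sec:C}, the expansion of the color-changing amplitude involves only
\begin{equation}
\Delta_\pm^{(n)}(\zeta)=2z^n\big\{\delta^{(n)}(1-z-\zeta)\pm\delta^{(n)}(1-z+\zeta)\big\},
\end{equation}
where $\delta^{(n)}$ is the $n$th derivative with respect to the argument. We set $m=1$ and rescale $\bm K\to2\bm K$. Equation~(\ref{eq:Phi}) becomes
\begin{equation}\label{eq:phi}
\varphi^l\equiv2z\Phi_1^l=\frac{(1+z\eta)[G]Q^l+\zb\,[g_3G]\,\varepsilon^{lj}Q^j+\zb\,[g_lG]}{\bm Q^2+1},
\qquad \bm Q=(1+\eta)\bm K-\bm q_\perp .
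\end{equation}
With $\tau=1/(1+\bm K^2)$, the integrals over $d^2K/\pi$ are $\tau^{n+1}\to1/n$ and $\bm K^2\tau^{n+2}\to1/[n(n+1)]$ for $n\ge1$. The divergent term $\bm K^2\tau^2$ gives $\Lambda_1$ in the $AA'$ product and $\Lambda$ in the $SS'$ product.

We insert Eq.~(\ref{eq:bileq}) and average over the direction of $\bm q$. Then $\sqrt{8E}\,\varphi=\varphi_0+(q^2/3)\varphi_2+\dots$. Dropping terms orthogonal to $\varphi_0$,
\begin{equation}
\begin{array}{c|cc}
&\varphi_0^l&\varphi_2^l\\ \hline
v,{\rm L}&K^l\tau&K^l\{(\frac12-z)\tau+(2z-5)\tau^2\}\\
v,{\rm T}&-\zb\,\xi^l\tau&-\zb\,\xi^l(2\tau-4\tau^2)\\
a,{\rm L}&-\zb\,\varepsilon^{lj}K^j\tau&-\zb\,\varepsilon^{lj}K^j(\frac12\tau-5\tau^2)\\
a,{\rm T}&\zb\,\varepsilon^{lj}\xi^j\tau&\varepsilon^{lj}\xi^j\{\tau^2+\zb(2\tau-5\tau^2)\}
\end{array}
\end{equation}
The expansion of the $\delta$ function adds $(q^2/3)\{\partial_\eta\varphi\,\Delta^{(1)}+\frac12\varphi_0\Delta^{(2)}\}$. The generating function for $v^{[8]},a^{[8]}\to\st3S11$ through order $q^2$ is therefore
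\begin{equation}\label{eq:v2}
\G=\frac\as\pi\frac{z}{16N_cE\,\zb}\bigg\{H\,\Delta^{(0)}(\zeta_1)\Delta^{(0)}(\zeta_2)
+\frac{q^2}{3m^2}\sum_{n=0}^2H_n\Big(\Delta^{(n)}(\zeta_1)\Delta^{(0)}(\zeta_2)+(\zeta_1\leftrightarrow\zeta_2)\Big)\bigg\},
\end{equation}
with $\Delta=\Delta_-$ for $v$, $\Delta=\Delta_+$ for $a$, and
\begin{equation}
\begin{array}{c|cccc}
&H&H_0&H_1&H_2\\ \hline
v,{\rm L}&\Lambda_1&(\frac12-z)\Lambda_1+z-\frac52&1-\zb\Lambda_1&\frac12\Lambda_1\\
v,{\rm T}&\zb^2&0&-\zb^2&\frac12\zb^2\\
a,{\rm L}&\zb^2\Lambda&\frac12\zb^2(\Lambda-5)&-\zb^2\Lambda_1&\frac12\zb^2\Lambda\\
a,{\rm T}&\zb^2&\frac12z\zb&-\zb^2&\frac12\zb^2
\end{array}
\end{equation}
There is no pole at $z=1$, since $\Delta^{(0)}_-$ vanishes there.

\subsection{The ${}^1D_2$ state}

For a spin singlet with orbital angular momentum $L$, we define $\hat d$ as the coefficient of $q^{\langle i_1}\cdots q^{i_L\rangle}\,q'^{\langle i_1}\cdots q'^{i_L\rangle}$. The brackets denote the traceless part. For $G=g_3$, Eq.~(\ref{eq:phi}) is proportional to $\{(1+z\eta)Q^l+\zb q^l\}/(\bm Q^2+1)$. Write the second-order color-changing amplitude as ${\cal A}^{\alpha\beta}q^\alpha q^\beta$. Its traceless components are
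\begin{align}
{\cal A}^{zz}-\tfrac12{\cal A}^{jj}&=K^l\tau\big\{\big(\zb-3(1+\zb)\tau+6\tau^2\big)\Delta_-^{(0)}+(2\tau-\zb)\Delta_-^{(1)}+\tfrac12\Delta_-^{(2)}\big\},\nonumber\\
2{\cal A}^{zj}&=\big\{z\tau(1-2\tau)\delta^{lj}+\tau^2(2z-4+8\tau)K^lK^j\big\}\Delta_-^{(0)}
+\big\{2\tau^2K^lK^j-z\tau\delta^{lj}\big\}\Delta_-^{(1)},\nonumber\\
{\cal A}^{jk}-\tfrac12\delta^{jk}{\cal A}^{ii}&=\big\{4\tau^3K^l(K^jK^k-\tfrac12\delta^{jk}\bm K^2)
-z\tau^2(\delta^{lj}K^k+\delta^{lk}K^j-\delta^{jk}K^l)\big\}\Delta_-^{(0)} .
\end{align}
Their squares enter with weights $2/3$, $1/2$ and $1$, and the sum is divided by $2L+1=5$. Adding the $\Omega_{ij}$ term, we find
\begin{align}\label{eq:D}
\hat d^{(1)}_{a^{[8]}\to\st1D21}=\frac1{80N_cm^5}\bigg\{&\frac z{(1-z)_+}\sum_{n,n'=0}^2H_{nn'}\,\Delta_-^{(n)}(\zeta_1)\Delta_-^{(n')}(\zeta_2)\nonumber\\
&+\Big(\frac83-\frac{80}9\ln\frac{\mu_\Lambda^2}{4m^2}\Big)\delta(1-z)\,\delta'(\zeta_1)\,\delta'(\zeta_2)\bigg\},
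\end{align}
where $H_{nn'}=H_{n'n}$ and
\begin{equation}
\begin{aligned}
H_{00}&=\tfrac23\zb^2\Lambda_1+z^2,&\quad H_{11}&=\tfrac23\zb^2\Lambda_1+\tfrac{10}9-\tfrac73\zb+\zb^2,\\
H_{01}&=-\tfrac23\zb^2\Lambda_1+\tfrac16\zb+\tfrac12\zb^2,& H_{12}&=\tfrac13(1-\zb\Lambda_1),\\
H_{02}&=\tfrac13\zb\Lambda_1-\tfrac16-\tfrac12\zb,& H_{22}&=\tfrac16\Lambda_1 .
\end{aligned}
\end{equation}

\subsection{Color-singlet ${}^1L_L$ states for every $L$}

Take equal masses, $G=g_3$ and a spin singlet, and set $w=(1+\sigma)/2$. Equations~(\ref{eq:N1}) and (\ref{eq:N2}) give
\begin{equation}
N_1=2(q^2-E^2\sigma\eta)[g_3],\qquad N_2=-2(E^2\sigma^2-2E^2\sigma\eta+q^2)[g_3],
\end{equation}
while $P^2=E^2\sigma^2-q^2$. So $V$ depends on $\bm q$ only through $\eta$ and $q^2$. The lowest term of the $L$th wave is obtained by setting $q^2=0$ at fixed $\eta$ and taking the coefficient of $\eta^L$.

In Eq.~(\ref{eq:V}) we now change variables to $\zeta=s\sigma+(1-s)\eta$ and do the $s$ integral. Regarding $f$ as a function of $\zeta$, we get $V[f]=C_F[g_3]\,\Psi_\eta[f]$, with
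\begin{gather}
\Psi_\eta[f]=(h_1-4)f(\eta)+{\rm P}\!\int_{-1}^1d\zeta\,\phi(\zeta,\eta)\{f(\zeta)-f(\eta)\},\\
\phi(\zeta,\eta)=\frac{1-\zeta}{1-\eta}\bigg\{\Big(1+\frac2{\zeta-\eta}\Big)\ln\frac{\mu_0^2(1-\eta)^2}{m^2(\zeta-\eta)^2}+h_1+1\bigg\}
+\frac{2(1-\zeta)}{\zeta(\zeta-\eta)}\qquad(\zeta>\eta).
\end{gather}
For $\zeta<\eta$ one uses $\phi(\zeta,\eta)=\phi(-\zeta,-\eta)$, and the principal value is taken at $\zeta=0$. Let $\psi_L(\zeta)$ be the coefficient of $\eta^L$ in the distribution $\delta(\zeta-\eta)+(\as C_F/4\pi)\Psi_\eta$. Through order $\as$,
\begin{equation}\label{eq:allL}
\hat d_{a^{[1]}\to\st1LL1}=\frac{L!}{2(2L+1)!!\;m^{2L+1}}\,\delta(1-z)\,\psi_L(\zeta_1)\,\psi_L(\zeta_2).
\end{equation}
The distribution $\psi_L$ is also the one-loop coefficient of the leading-twist axial-vector distribution amplitude of this state.

\subsection{Comparison with other calculations}

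For equal masses, $b=1$, $G=1$ and $f=1$, the operator is the local vector current. Equation~(\ref{eq:V}) gives
\begin{equation}
\frac{V[1]}{C_F}=\Big\{2(\theta\coth\theta-1)\ln\frac{\mu_\Lambda^2}{m^2}-8\coth\theta\;\Xi(\vartheta)+\frac{6q\vartheta}E-4\Big\}[1]
-\frac{2m\,\vartheta\,q_z\,\bm q\cdot\bm\xi}{qE^2\sqrt{8E}},
\end{equation}
where $\vartheta=\theta/2$ and the $[1]$ on the right is the bilinear. This agrees to all orders in $v$ with Eq.~(44) of Ref.~\cite{BCLY}, once its IR pole and Coulomb terms are removed. For unequal masses and $q=0$, we reproduce the decay constant $f_V$ of Ref.~\cite{XY}. We also reproduce its three $S$-wave distribution amplitudes at $u\ne y$.

We have compared the following NLO coefficients with Appendix B of Ref.~\cite{Pwave}, though not every entry listed there. The channels
\begin{gather*}
v^{[1]}\to\st3P01,\quad v^{[1]}\to\st3P21,\quad a^{[1]}\to\st3P11,\quad t^{[1]}\to\st1P11,\\
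a^{[1]}\to\st1P18,\quad v^{[1]}\to\st3P18,\quad t^{[1]}\to\st3P08
\end{gather*}
agree, including their end-point terms. So does the $\delta(1-z)$ term of $a^{[8]}\to\st3P18$, which tests Eq.~(\ref{eq:rap}).

Four further channels differ by terms that have the form of a finite renormalization of the operator. Let $h_2$ be a constant added to the logarithm in the $S_iS_j'^*$ term of Eq.~(\ref{eq:W}); in our scheme $h_2=0$. The coefficients of Ref.~\cite{Pwave} are recovered as follows.
\begin{itemize}
\item For $a^{[1]}\to\st1P11$, take $h_1=-2$, the value for an anticommuting $\gamma_5$.
\item For $v^{[1]}\to\st1P18$, take $h_2=-3$. This corresponds to the factor $(D-2)(D-3)/2$ from contracting two Levi-Civita tensors in $D$ dimensions.
\item For $t^{[1]}\to\st3P18$, take $h_2=-2$.
\item For $t^{[1]}\to\st1P18$, take $h_2=-2$ and subtract the coefficient of $\ln\mu_0^2$ in $v^{[1]}\to\st1P18$. The subtraction is a finite mixing of the tensor with the axial-vector pair.
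\end{itemize}
These constants are not the same for all final states with a given initial state. For example, $a^{[1]}\to\st3P11$ has $h_1=2$, and $v^{[1]}\to\st3P18$ has $h_2=0$. A renormalization of the operator cannot depend on the final state, so the constants should be made uniform before the FFs are combined with NLO hard parts. Equation~(\ref{eq:main}) uses a single scheme for all final states.

\begin{thebibliography}{99}
\bibitem{KQS} Z.-B.~Kang, J.-W.~Qiu and G.~Sterman, Phys. Rev. Lett. {\bf 108}, 102002 (2012), arXiv:1109.1520.
\bibitem{KMQS} Z.-B.~Kang, Y.-Q.~Ma, J.-W.~Qiu and G.~Sterman, Phys. Rev. D {\bf 90}, 034006 (2014), arXiv:1401.0923.
\bibitem{FLMR} S.~Fleming, A.~K.~Leibovich, T.~Mehen and I.~Z.~Rothstein, Phys. Rev. D {\bf 86}, 094012 (2012).
\bibitem{MQSZ} Y.-Q.~Ma, J.-W.~Qiu, G.~Sterman and H.~Zhang, Phys. Rev. Lett. {\bf 113}, 142002 (2014), arXiv:1407.0383.
\bibitem{LQSW} K.~Lee, J.-W.~Qiu, G.~Sterman and K.~Watanabe, arXiv:2211.12648.
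\bibitem{BBL} G.~T.~Bodwin, E.~Braaten and G.~P.~Lepage, Phys. Rev. D {\bf 51}, 1125 (1995).
\bibitem{Swave} Y.-Q.~Ma, J.-W.~Qiu and H.~Zhang, Phys. Rev. D {\bf 89}, 094029 (2014), arXiv:1311.7078.
\bibitem{Pwave} Y.-Q.~Ma, J.-W.~Qiu and H.~Zhang, Phys. Rev. D {\bf 89}, 094030 (2014), arXiv:1401.0524.
\bibitem{Pol} Y.-Q.~Ma, J.-W.~Qiu and H.~Zhang, JHEP {\bf 06}, 021 (2015), arXiv:1501.04556.
\bibitem{HKZ} Z.-G.~He, B.~A.~Kniehl and P.~Zhang, arXiv:2602.16920.
\bibitem{CJXL} S.~Cui, S.-J.~Jiang, G.-Z.~Xu and K.-Y.~Liu, arXiv:2602.05615.
\bibitem{BF} G.~Bell and T.~Feldmann, arXiv:0802.2221.
\bibitem{WY} X.-P.~Wang and D.~Yang, arXiv:1401.0122.
\bibitem{XY} J.~Xu and D.~Yang, arXiv:1604.04441.
\bibitem{WXYZ} W.~Wang, J.~Xu, D.~Yang and S.~Zhao, arXiv:1706.06241.
\bibitem{BCLY} G.~T.~Bodwin, H.~S.~Chung, J.~Lee and C.~Yu, arXiv:0807.2634.
\bibitem{LSK} J.~Lee, W.~Sang and S.~Kim, arXiv:1011.2274.
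\bibitem{NQS2} G.~C.~Nayak, J.-W.~Qiu and G.~Sterman, arXiv:hep-ph/0608066.
\bibitem{BS} M.~Beneke and V.~A.~Smirnov, Nucl. Phys. B {\bf 522}, 321 (1998).
\bibitem{NQS1} G.~C.~Nayak, J.-W.~Qiu and G.~Sterman, arXiv:hep-ph/0509021.
\bibitem{BP} G.~T.~Bodwin and A.~Petrelli, arXiv:hep-ph/0205210.
\bibitem{HV} G.~'t~Hooft and M.~Veltman, Nucl. Phys. B {\bf 44}, 189 (1972).
\bibitem{Melosh} H.~J.~Melosh, Phys. Rev. D {\bf 9}, 1095 (1974).
\bibitem{Cut} R.~E.~Cutkosky, J. Math. Phys. {\bf 1}, 429 (1960).
\end{thebibliography}

\end{document}
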